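\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title[Lattice points in algebraic ovals]
{The value-distribution of the lattice point remainder for algebraic ovals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we study the limit distribution of the normalized error term for the number of lattice points in a dilated and shifted convex oval.
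We prove that, for every oval bounded by an algebraic curve, it has a density which is an entire function of order $4$, and that both tails are $\exp(-x^{4+o(1)})$.
No linear independence of the frequencies is assumed.
In particular, the results apply to the remainder in Weyl's law for every flat two-dimensional torus.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}
Let $B \subset \R^2$ be an oval, by which we mean a compact convex set which contains the origin in its interior and has a real-analytic boundary of positive curvature.
For $\alpha \in \R^2$ and $R \geq1$, the normalized lattice point remainder is
\begin{gather*}
F(R)=\frac{\#\left(\Z^2 \cap (RB+\alpha)\right)-\area(B)R^2}{\sqrt{R}}.
\end{gather*}
Its value-distribution is described by the probability measures
\begin{gather*}
P_T(A)=\frac{1}{T-1}\meas\{R \in [1,T] \mid F(R) \in A\},
\quad A \in \mathcal{B}(\R).
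\end{gather*}
When $B$ is the unit disc and $\alpha=0$, Heath-Brown \cite{HB1992} proved that $P_T$ converges weakly as $T \to\infty$ to a measure with an entire density.
Bleher--Cheng--Dyson--Lebowitz \cite{BCDL1993} extended this to every $\alpha$.
They showed that the density decays faster than $\exp(-|x|^{4-\epsilon})$, and they also bounded the tails from below.
These results rest on the linear independence over $\Q$ of the square roots of the squarefree integers.

For a general oval, let $Y(u)=\max_{x \in B} u \cdot x$ be the support function, and let $\rho(u)$ be the radius of curvature at the point with outer normal $u$.
Put
\begin{gather*}
c(u)=\pi^{-1}\rho(u)^{1/2}|u|^{-3/2} \asymp |u|^{-3/2}.
\end{gather*}
Bleher \cite{Bleher1992} proved that
\begin{gather}\label{eq:B2}
\lim_{M \to\infty}\limsup_{T \to\infty}\frac{1}{T}\int_1^T |F(R)-G_M(R)|^2\,dR=0,
\end{gather}
where
\begin{gather*}
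G_M(R)=\sum_{\substack{v \in \Z^2\\ 0<|v| \leq M}}
c(v)\cos\Big(2\pi(RY(v)+v \cdot \alpha)-\frac{3\pi}{4}\Big).
\end{gather*}
As a consequence, $P_T$ converges weakly to some probability measure $P_{B,\alpha}$.
Almost periodicity alone does not tell us whether this measure has a density, or how fast it decays.
Bleher \cite{Bleher1992, Bleher1993} treated these questions under the hypothesis that the frequencies $Y(n)$ at primitive vectors $n$ are linearly independent over $\Q$, apart from coincidences forced by symmetry.

This hypothesis holds for generic ovals, but it is hard to check for a given oval, and it can be false.
For example, there is an ellipse with $Y(1,0)=2$, $Y(0,1)=3$, and $Y(1,1)=\pi$.
An oval of constant width $w$ satisfies $Y(n)+Y(-n)=w|n|$, which produces infinitely many relations.
To our knowledge, the questions have not been answered even for all ellipses.
We say that $B$ is \emph{algebraic} if its boundary lies on an algebraic curve, whose coefficients may be arbitrary real numbers.
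The main results answer both questions for all such ovals.

\begin{theorem}\label{thm:1.1}
Let $B$ be an algebraic oval, and let $\alpha \in \R^2$.
For any $\epsilon>0$, we have
\begin{gather*}
\left|\int_{\R}e^{itx}\,P_{B,\alpha}(dx)\right| \leq \exp(-|t|^{4/3-\epsilon})
\end{gather*}
for all real $t$ with $|t|$ sufficiently large.
The measure $P_{B,\alpha}$ has a density, and this density extends to an entire function of order exactly $4$.
\end{theorem}

\begin{theorem}\label{thm:1.2}
Let $B$ be an algebraic oval, and let $\alpha \in \R^2$.
As $x \to\infty$, each of $P_{B,\alpha}((x,\infty))$ and $P_{B,\alpha}((-\infty,-x))$ is equal to $\exp(-x^{4+o(1)})$.
\end{theorem}

In particular, the limit measure is never Gaussian.
Counting eigenvalues of the Laplacian on a flat torus amounts to counting lattice points in an ellipse, and so we obtain the following.

\begin{corollary}\label{cor:1.3}
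Let $\Lambda$ be any lattice in $\R^2$, and let $\mathcal{N}(R)$ be the number of eigenvalues of the Laplacian on $\R^2/\Lambda$ not exceeding $R^2$.
Then
\begin{gather*}
R^{-1/2}\Big(\mathcal{N}(R)-\frac{\area(\R^2/\Lambda)}{4\pi}R^2\Big)
\end{gather*}
has a limit distribution with an entire density of order $4$ and with both tails equal to $\exp(-x^{4+o(1)})$.
\end{corollary}

\begin{remark}
For the classical circle and divisor problems, finer information on the tails is known; see Lamzouri \cite{Lamzouri2024} and the references therein.
We do not improve those results.
Algebraicity is used essentially in our proof, which says nothing about other ovals.
\end{remark}

\begin{remark}
We present the limit measure by random variables that obey exactly the same relations as the frequencies, and we then split off independent ones by means of prime ideals.
This technique was applied to the Hurwitz zeta-function with algebraic parameter by Mine \cite{Mine2022}, and the second step goes back to Cassels \cite{Cassels1961}.
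The relations there are multiplicative, and the relevant primes divide $n+\alpha$.
Here the relations are additive, and the relevant primes ramify in the field generated by a frequency.
Ramified primes were used to distinguish the fields generated by values of an algebraic function by Dvornicich--Zannier \cite{DZ1994}.
\end{remark}

\subsection*{Organization of the paper}
The proofs occupy four further sections.
\begin{itemize}
\item
In Section \ref{sec:2}, we present $P_{B,\alpha}$ as the law of a random variable and attach a number field to each frequency.
\item
Section \ref{sec:3} shows that a typical one of these fields meets few of the others.
This takes the place of linear independence.
\item
Frequencies with the same field may cancel each other.
We limit this cancellation in Section \ref{sec:4}.
\item
Theorems \ref{thm:1.1} and \ref{thm:1.2} are deduced in Section \ref{sec:5}.
\end{itemize}

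\section{The random variable and the fields of the frequencies}\label{sec:2}
We fix an algebraic oval $B$ and $\alpha \in \R^2$.
Write $e(x)=e^{2\pi ix}$, and denote by $\mathcal{P}$ the set of primitive vectors of $\Z^2$.
The letters $m,n$ always stand for elements of $\mathcal{P}$.
Implied constants may depend on $B$ and on the small parameters $\epsilon,\eta$.
A \emph{character} of a countable abelian group is a homomorphism to $\R/\Z$.
A \emph{random character} is one distributed according to the Haar measure of the dual group.

Let $\Gamma \subset \R$ be the $\Q$-span of the numbers $Y(n)$, and let $\X$ be a random character of $\Gamma$.
Define
\begin{gather*}
g(\theta)=\sum_{j=1}^{\infty}\frac{\cos(2\pi j\theta-3\pi/4)}{j^{3/2}}
=\sum_{j \neq0}\hat{g}(j)e(j\theta),
\qquad
\hat{g}(j)=-\frac{e(\sgn(j)/8)}{2|j|^{3/2}}.
\end{gather*}
Note that $|g|<3$.
For a character $\chi$ of $\Gamma$, we put
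\begin{gather*}
\varphi_n=\chi(Y(n))+n \cdot \alpha
\quad\text{and}\quad
F_M(\chi)=\sum_{|n| \leq M}c(n)g(\varphi_n).
\end{gather*}
Since $Y(n) \neq0$, we have $\E[F_M(\X)]=0$.

\begin{proposition}\label{prop:limit}
As $M \to\infty$, $F_M(\X)$ converges in $L^2$ to a random variable $F(\X)$ whose law is $P_{B,\alpha}$.
\end{proposition}

\begin{proof}
Let $G_M(\X)$ be obtained from $G_M(R)$ on replacing $RY(v)$ with $\X(Y(v))$.
For $\lambda \in \Gamma$, both $\E[e(\X(\lambda))]$ and the mean value of $e(R\lambda)$ are $1$ if $\lambda=0$ and $0$ otherwise.
Comparing moments, we see that the limit distribution of $G_M(R)$ is the law of $G_M(\X)$.
By \eqref{eq:B2} with $\alpha=0$, the sum $\sum_\lambda(\sum_{Y(v)=\lambda}c(v))^2$ is finite.
Hence Parseval's identity and dominated convergence show that $G_M(\X)$ and $F_M(\X)$ converge in $L^2$ to the same limit.
Its law is $P_{B,\alpha}$ by \eqref{eq:B2}.
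\end{proof}

The boundary of $B$ is connected and analytic, so it lies on an irreducible complex curve.
The equation of the dual curve is an irreducible form $\Phi \in \C[u_1,u_2,Z]$ with $\Phi(u,Y(u))=0$ for real $u \neq0$.
By homogeneity, $-Y(-u)$ is a second root, and so the degree $d$ of $\Phi$ in $Z$ is at least $2$.
By irreducibility, $\Phi(u,Z)$ is not the zero polynomial in $Z$ for any $u \neq0$.
Let $\Phi_0(u)$ be the coefficient of $Z^d$, and let $\tau(u)$ be the mean of the roots.
Then
\begin{gather}\label{eq:U}
\frac{\Phi(u,Z+\tau(u))}{\Phi_0(u)}=Z^d+\sum_{i=2}^{d}U_i(u)Z^{d-i},
\end{gather}
where $\tau$ and $U_i$ are homogeneous rational functions of degrees $1$ and $i$.

We call a form \emph{special} if $d=2$ and $U_2$ is a constant multiple of a quadratic form with rational coefficients.
If $\Phi$ is special, then
\begin{gather}\label{eq:special}
Y(u)=\tau(u)+\gamma\sqrt{f(u)},
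\qquad
\tau(u)=\tfrac12(Y(u)-Y(-u)),
\end{gather}
with $\gamma>0$ and a primitive positive definite quadratic form $f \in \Z[u_1,u_2]$.
The next lemma removes transcendental coefficients.
An asterisk marks the objects attached to $\Phi^*$.

\begin{lemma}\label{lem:spec}
There exist an irreducible form $\Phi^* \in \Qb[u_1,u_2,Z]$ of degree $d$ in $Z$ and a $\Qb$-linear map $s:\C \to \Qb$ with the following properties.
\begin{itemize}
\item[(a)]
If $v \in \Z^2$ and $\Phi_0^*(v) \neq0$, then $\Phi^*(v,s(Y(v)))=0$ and $s(\tau(v))=\tau^*(v)$.
\item[(b)]
For every real unit vector $u$, the polynomial $\Phi^*(u,Z)$ has two roots $z,z'$ with $|z-z'| \asymp1$.
\item[(c)]
If $\Phi$ is not special, neither is $\Phi^*$.
If $\tau$ is not a polynomial, neither is $\tau^*$.
\end{itemize}
\end{lemma}

\begin{proof}
In the space of forms of the same degree as $\Phi$, let $V$ be the smallest variety defined over $\Qb$ which contains $\Phi$.
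Then $\Phi$ is a generic, hence nonsingular, point of $V$.
All forms close to $\Phi$ in the usual topology are irreducible and have a nonzero coefficient of $Z^d$.
They also satisfy (b) by Rouch\'e's theorem and the compactness of the unit circle.
The conditions that $\tau$ is not a polynomial and that $U_2$ is not a polynomial are open as well.

For (c), it remains to consider a non-special $\Phi$ with $d=2$ for which $U_2$ is a quadratic form.
This form is definite, and the ratios of its coefficients to that of $u_1^2$ are rational functions on $V$ regular at $\Phi$.
If they are all constant, no point of $V$ near $\Phi$ is special.
Otherwise, by the open mapping theorem, one of them is non-real on an open subset of $V$ which has $\Phi$ in its closure.
Since $V(\Qb)$ is dense in $V(\C)$, we can in every case choose $\Phi^* \in V(\Qb)$ as required in (b) and (c).

Sending the coefficients of $\Phi$ to those of $\Phi^*$ defines a homomorphism of $\Qb$-algebras.
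It extends to a place $\C \to \Qb \cup \{\infty\}$.
We let $s$ be any $\Qb$-linear map which agrees with this place on its valuation ring.
If $\Phi_0^*(v) \neq0$, then $\Phi_0(v)$ is a unit of that ring, so $\tau(v)$ and $Y(v)$ belong to it.
This gives (a).
\end{proof}

We scale $\Phi^*$ to have algebraic integer coefficients.
Let $\Delta \in \Z[u_1,u_2]$ be the product of the conjugates of $u_2\,\Phi_0^*\,\mathrm{disc}_Z(\Phi^*)$.
Fix a number field $K$, Galois over $\Q$, which contains the coefficients of $\Phi^*$ and over which $\Delta$ splits.
We take $K$ so large that it is the full constant field of the splitting field $\Omega$ of $\Phi^*(x,1,Z)$ over $K(x)$.

Put $y_n=s(Y(n))$, and let $L_n$ be the normal closure of $K(y_n)$ over $K$.
The degrees $[L_n:K]$ are bounded, and so $L_n$ has $O(1)$ subfields.
We call $n$ \emph{regular} if $\Delta(n) \neq0$ and the splitting field of $\Phi^*(n,Z)$ over $K$ has degree $[\Omega:K(x)]$.
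In this case $\Phi^*(n,Z)$ is irreducible over $K$, the field $L_n$ is the specialization of $\Omega$ at $x=n_1/n_2$, and
\begin{gather*}
y'_n=y_n-\tau^*(n)
\end{gather*}
is nonzero with minimal polynomial $Z^d+\sum_i U_i^*(n)Z^{d-i}$.
The vectors which are not regular form a thin subset of $\mathbb{P}^1(\Q)$.
By the quantitative form of Hilbert's irreducibility theorem \cite[Chapter 9]{Serre1997}, we have
\begin{gather}\label{eq:thin}
\#\{n \mid |n| \leq X,~\text{$n$ is not regular}\} \ll X.
\end{gather}

We say that $m$ and $n$ are \emph{linked}, and write $m \sim n$, if $L_m \cap L_n \neq K$.
For a finite Galois extension $L/K$, let $\pi_L:\Qb \to L$ send a number to the mean of its conjugates over $L$.
Put $\Pi_m=\pi_{L_m}-\pi_K$.
This is a $\Q$-linear map which vanishes on $K$.

\begin{lemma}\label{lem:proj}
Let $m$ be regular.
Then $\Pi_my_m=y'_m$, and $\Pi_my_n=0$ unless $n \sim m$.
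If $\Delta(n) \neq0$ and $\Pi_my_n$ is a nonzero rational multiple of $y'_m$, then $n$ is regular, $L_n=L_m$, and $\Pi_my_n=y'_n$.
\end{lemma}

\begin{proof}
We have $\Pi_my_n=(\pi_{L_m \cap L_n}-\pi_K)y_n$, which gives the first assertions.
Under the last hypothesis, we have $y'_m \in L_n$ and thus $L_m \subset L_n$.
On the other hand, $L_n$ lies in the splitting field of $\Phi^*(n,Z)$, whose degree over $K$ is at most $[L_m:K]$.
Hence the three fields coincide.
\end{proof}

\section{An additive analogue of the Cassels lemma}\label{sec:3}
For $0<\eta<1$ and a large real number $N$, we define
\begin{gather*}
\mu(m)=\sum_{n \sim m}c(n),\\
\mathcal{G}=\mathcal{G}(N,\eta)
=\{m \mid \text{$m$ is regular},~|m| \leq N,~\mu(m) \leq N^{-3/2+\eta}\}.
\end{gather*}
This section is devoted to the following result.

\begin{proposition}\label{prop:good}
All but $O(N^{2-\eta/5})$ primitive vectors $m$ with $|m| \leq N$ belong to $\mathcal{G}$.
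\end{proposition}

We record some consequences of the definition.
If $m \in \mathcal{G}$ and $N$ is large, then
\begin{gather}\label{eq:good1}
\mu(m) \ll N^\eta c(m),
\qquad
|n| \gg N^{1-\eta}\ \text{ and }\ \Delta(n) \neq0\ \text{ for all $n \sim m$}.
\end{gather}
In particular, $m$ is linked to $O(N^\eta)$ members of $\mathcal{G}$.
Two vectors $m \sim n$ with the same field $L_m \cap L_n$ are linked to each other.
Therefore
\begin{gather}\label{eq:good2}
\#\{m \in \mathcal{G} \mid m \sim n\} \ll N^\eta
\quad\text{for every $n \in \mathcal{P}$}.
\end{gather}

\subsection{Preliminary lemmas}
We use two known results.
The first is Beckmann's theorem \cite[Proposition 4.2]{Beckmann1991}; see also \cite[Section 2.2]{Legrand2013}.
Let $\Omega'/K(x)$ be a finite Galois extension with constant field $K$, and let $\beta \in \mathbb{P}^1(K)$ be a branch point with ramification index $e_\beta$.
The following holds for all but finitely many primes $\mathfrak{p}$ of $K$: if a non-branch point $x_0 \in K$ meets $\beta$ modulo $\mathfrak{p}$ with a multiplicity not divisible by $e_\beta$, then $\mathfrak{p}$ ramifies in the specialization of $\Omega'$ at $x_0$.

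The second is a case of Heath-Brown's theorem \cite[Theorem 3]{HB2002}.
Suppose that a ternary form of degree $D$ is irreducible over $\Q$ and contains the monomial $x_3^D$.
If $X_1,X_2,X_3 \geq1$, then the number of its primitive zeros with $|x_i| \leq X_i$ is
\begin{gather}\label{eq:HB}
\ll_{D,\epsilon}(X_1X_2)^{1/D}(X_1X_2X_3)^\epsilon,
\end{gather}
uniformly in the coefficients.

Let $\Omega' \neq K(x)$ be a subfield of $\Omega$ which is Galois over $K(x)$.
It has at least two branch points, and they are zeros of $\Delta$.
We select one irrational branch point if there is one, and two rational branch points otherwise.
For a selected point $\beta$, let $h_\beta \in \Z[u_1,u_2]$ be the primitive irreducible form vanishing at $\beta$, and fix a prime $\ell_\beta \mid e_\beta$.
Let $S$ be a sufficiently large fixed finite set of primes.
For regular $n$, we define $q(n,\Omega')$ as the product of all primes $p \notin S$ such that $\ell_\beta \nmid v_p(h_\beta(n))$ for some selected $\beta$.

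If $p \notin S$ divides $h_\beta(n)$, then $n_1/n_2$ meets $\beta$ with multiplicity $v_p(h_\beta(n))$ modulo a suitable prime of $K$ above $p$.
Hence, by Beckmann's theorem, every prime factor of $q(n,\Omega')$ ramifies in the specialization of $\Omega'$ at $n_1/n_2$.

\begin{lemma}\label{lem:label}
For $X,q \geq1$, the number of regular $n$ with $|n| \leq X$ and $q(n,\Omega')=q$ is $\ll X^\epsilon(1+X/\sqrt{q})$.
\end{lemma}

\begin{proof}
We may assume that $q$ is squarefree and $q \ll X^{O(1)}$.
Suppose first that two rational points are selected.
For each of them, write $h_\beta(n)=a_\beta z_\beta^{\ell_\beta}$ with $a_\beta$ free of $\ell_\beta$-th powers.
The two integers $a_\beta$ are composed of primes in $S$ and prime factors of $q$, so there are $O(X^\epsilon)$ choices for them, and their product is divisible by $q$.
There are $O((X/|a_\beta|)^{1/2})$ choices for $z_\beta \neq0$.
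The values of the two linear forms determine $n$, and the result follows.

Suppose next that an irrational point $\beta$ is selected, and put $\ell=\ell_\beta$.
Let $\lambda,\lambda'$ be linear forms over $\mathcal{O}_K$ vanishing at $\beta$ and at another conjugate of $\beta$.
For $\mathfrak{p} \mid p \notin S$, each of $v_\mathfrak{p}(\lambda(n))$ and $v_\mathfrak{p}(\lambda'(n))$ is $0$ or $v_p(h_\beta(n))$.
Thus the valuations of $\lambda(n)\lambda'(n)^{\ell-1}$ are divisible by $\ell$ outside $S$ and $q$, and this number lies in one of $O(X^\epsilon)$ classes of $K^\times/K^{\times\ell}$.
Since $q \mid h_\beta(n)$, the vector $n$ also lies in one of $O(X^\epsilon)$ sublattices of index $q$.

Fix a class, a sublattice, and one solution $n_0$ belonging to them.
Put
\begin{gather*}
W(u)=\left(\lambda(n_0)\lambda'(n_0)^{\ell-1}\right)^{\ell-1}\lambda(u)\lambda'(u)^{\ell-1}.
\end{gather*}
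For every solution $n$ in this class, we have $W(n)=z^\ell$ with $z \in \mathcal{O}_K \setminus \{0\}$.
For some $\omega$ in a fixed integral basis of $K$, the integer $x_3=\mathrm{Tr}_{K/\Q}(\omega z)$ is nonzero, and $x_3 \ll X^{O(1)}$.
Then $(n,x_3)$ is a zero of
\begin{gather*}
\Psi(u,Z)=\prod_{(w_\sigma)}\Big(Z-\sum_{\sigma \in \mathrm{Gal}(K/\Q)}\sigma(\omega)w_\sigma\Big),
\end{gather*}
where each $w_\sigma$ runs through the $\ell$-th roots of $W^\sigma(u)$.
As $W$ has degree $\ell$, this is a form with rational coefficients which is monic in $Z$.
No $W^\sigma$ is an $\ell$-th power in $\C(u)$, so every $w_\sigma$ has trace zero over $\C(u)$.
Hence $Z$ is the only possible linear factor of $\Psi$, and $(n,x_3)$ is a zero of a $\Q$-irreducible factor of degree at least $2$.

Write $n=x_1b_1+x_2b_2$ in a reduced basis of the sublattice.
Then $\gcd(x_1,x_2)=1$ and $|x_i| \leq X_i$, where $X_i \asymp X/|b_i|$ and $X_1X_2 \asymp X^2/q$.
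If $X_1<1$ or $X_2<1$, there are at most two such $n$.
Otherwise \eqref{eq:HB} gives the result.
\end{proof}

We put $Q(n)=\min_{\Omega'}q(n,\Omega')$ if $n$ is regular, and $Q(n)=1$ otherwise.

\begin{lemma}\label{lem:count}
Let $X \geq1$ and $Q>1$, and let $m$ be regular with $|m| \leq X$.
Then
\begin{align}
\#\{n \mid |n| \leq X,~Q(n) \leq Q\} &\ll X^{1+\epsilon}\sqrt{Q}, \label{eq:C1}\\
\#\{n \mid |n| \leq X,~Q(n) \geq Q,~n \sim m\} &\ll X^\epsilon(1+X/\sqrt{Q}). \label{eq:C2}
\end{align}
\end{lemma}

\begin{proof}
The first bound is trivial for $Q>X^2$.
Otherwise it follows from \eqref{eq:thin} and Lemma \ref{lem:label} by summing over $q \leq Q$.
If $n$ is counted in \eqref{eq:C2}, then it is regular, and $L_m \cap L_n$ is the specialization of some $\Omega'$ at $n_1/n_2$.
The prime factors of $q(n,\Omega')$ therefore ramify in $L_m$, and so they divide $\Delta(m)$.
We apply Lemma \ref{lem:label} to each divisor $q \geq Q$ of $\Delta(m)$.
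\end{proof}

\subsection{Proof of Proposition \ref{prop:good}}
Put $Q=N^{2-\eta/2}$ and $\epsilon=\eta/100$.
By \eqref{eq:C1}, we may discard all $m$ with $Q(m) \leq Q$.
For each remaining $m$, dyadic summation of \eqref{eq:C2} shows that the vectors $n$ with $|n|>N$ and $Q(n)>Q$ contribute $O(N^{-3/2+\eta/4+\epsilon})$ to $\mu(m)$.

The sum of $c(n)$ over all other $n \in \mathcal{P}$ is $\ll N^{1/2}+N^{-1/2+\epsilon}\sqrt{Q} \ll N^{1/2}$ by \eqref{eq:C1}.
Any $n$ is linked to $O(N^{\eta/4+\epsilon})$ of the remaining $m$, as we see by grouping them according to $L_m \cap L_n$ and using \eqref{eq:C2}.
Hence the total contribution of these other $n$ to $\sum_m\mu(m)$ is $O(N^{1/2+\eta/4+\epsilon})$.
Their contribution to $\mu(m)$ exceeds $\frac12N^{-3/2+\eta}$ for only $O(N^{2-3\eta/4+\epsilon})$ vectors $m$.
\qed

\section{Lower bounds for Fourier coefficients}\label{sec:4}
For $m \in \mathcal{G}$, let $\mathcal{C}(m)$ be the set of regular $n$ such that $y'_n=r_ny'_m$ with $r_n \in \Q$.
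All these $n$ are linked to $m$.
Write $r_n=a_n/b_n$ with coprime integers $a_n \geq1$ and $b_n \neq0$.
For a character $\chi$ of $\Gamma$, a subset $\mathcal{D} \subset \mathcal{C}(m)$, and an integer $k \geq1$, we define
\begin{gather*}
A_\mathcal{D}(m,k)=\sum_{n \in \mathcal{D},\ a_n \mid k}
c(n)\,\hat{g}(k/r_n)\,e\big((k/r_n)\varphi_n\big).
\end{gather*}
We omit the subscript if $\mathcal{D}=\mathcal{C}(m)$.

\begin{proposition}\label{prop:coef}
For any $0<\epsilon<1$, there exists $0<\eta \leq \epsilon$ such that the following holds for all large $N$.
Let $\mathcal{G}_\chi$ be the set of $m \in \mathcal{G}(N,\eta)$ such that $|A(m,k)| \geq N^{-3/2-\epsilon}$ for some $k$.
Then
\begin{gather*}
\mathbf{P}\left(\#\mathcal{G}_\X<N^{2-\epsilon}\right) \leq \exp(-N^{2-\epsilon}).
\end{gather*}
Moreover, $\mathcal{G}_{\chi+\psi}=\mathcal{G}_\chi$ for every character $\psi$ which vanishes on $\Gamma \cap s^{-1}(K)$.
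\end{proposition}

In this section, $\eta$ is sufficiently small in terms of $B$ and $\epsilon$, and $N$ is sufficiently large.
All estimates are uniform in $\chi$ and $m$.

\subsection{Preliminary lemmas}
Put $w_n=c(n)|r_n|^{3/2}$.
The first lemma is a variant of the positive kernel method for power sums \cite[Chapter 5]{Montgomery1994}.
We use a fractional power in place of the Fej\'er kernel, since $\hat{g}(j)$ has two different arguments.

\begin{lemma}\label{lem:kernel}
Let $m \in \mathcal{G}$, $m \in \mathcal{D} \subset \mathcal{C}(m)$, and $H \geq N^\eta$.
Suppose that
\begin{gather}\label{eq:sparse}
\sum_{n \in \mathcal{D},\ a_n \leq H^2}w_n \ll H^{1/5}c(m).
\end{gather}
Then, for every $\chi$, there exists $k$ such that $|A_\mathcal{D}(m,k)| \gg H^{-9/4}c(m)$.
\end{lemma}

\begin{proof}
Let $\kappa(z)=(1-(1-H^{-1})z)^{-1/4}=\sum_{k \geq0}\kappa_kz^k$.
We have $\kappa_0=1$, $0<\kappa_k \leq e^{-k/H}$, and $|\arg\kappa(z)| \leq \pi/8$ for $|z|=1$.
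Choosing real representatives of the $\varphi_n$, we obtain
\begin{multline*}
-2\sum_{k \geq1}\kappa_kk^{3/2}e(-k\varphi_m)A_\mathcal{D}(m,k)\\
=\sum_{n \in \mathcal{D}}w_n\,e\Big(\frac{\sgn r_n}{8}\Big)
\bigg(\frac{1}{a_n}\sum_{\zeta^{a_n}=1}\kappa\big(\zeta\,e(\varphi_n/r_n-\varphi_m)\big)-1\bigg).
\end{multline*}
The term $n=m$ has real part $(H^{1/4}-1)c(m)/\sqrt2$.
Every term has real part at least $-w_n$, because $\pi/4+\pi/8<\pi/2$.
A term with $a_n>H^2$ is $O(c(n)a_n^{3/2}e^{-a_n/H})$, so these terms total $O(H^4e^{-H}c(m))$ by \eqref{eq:good1}.
Hence the right-hand side has real part $\gg H^{1/4}c(m)$ by \eqref{eq:sparse}.
The left-hand side is $\ll H^{5/2}\sup_k|A_\mathcal{D}(m,k)|$.
\end{proof}

\begin{lemma}\label{lem:gcd}
Let $h \in \Z[u_1,u_2]$ be a fixed form without repeated factors, and let $W \ll N^{O(1)}$ be a nonzero integer.
Then there are at most $N^{o(1)}$ primitive vectors $n$ with $|n| \leq N^{5/4}$ and $\gcd(h(n),W) \geq N^3$.
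\end{lemma}

\begin{proof}
There are $N^{o(1)}$ choices for the greatest common divisor $D$, and $h$ has $N^{o(1)}$ zeros in $\mathbb{P}^1(\Z/D\Z)$.
If two of our vectors give the same zero, their determinant is divisible by $D$ and is at most $N^{5/2}$ in absolute value.
So they agree up to sign.
\end{proof}

In several cases below, we will have $|r_n| \asymp |n|/|m|$ on $\mathcal{C}(m)$.
We then take $H=N^\eta$.
For $a_n \leq H^2$, it follows from \eqref{eq:good1} that
\begin{gather}\label{eq:sizes}
w_n \asymp c(m),
\qquad
N^{1-\eta} \ll |n| \ll N^{1+2\eta},
\qquad
|b_n| \ll N^{3\eta}.
\end{gather}
Thus \eqref{eq:sparse} holds in these cases if at most $N^{o(1)}$ vectors $n \in \mathcal{D}$ satisfy $a_n \leq H^2$.

\subsection{The non-special case}
Suppose that $\Phi$ is not special.
We verify \eqref{eq:sparse} for every $m \in \mathcal{G}$ with $\mathcal{D}=\mathcal{C}(m)$ and $H \leq N^{C\eta}$, where $C$ depends only on $B$.
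Then Lemma \ref{lem:kernel} gives $\mathcal{G}_\chi=\mathcal{G}$ for all $\chi$, and Proposition \ref{prop:coef} follows from Proposition \ref{prop:good}.

Let $\mathcal{U}$ be the set of all conjugates over $\Q$ of the nonzero functions $U_i^*$.
None of them has a zero or pole at $m$, as $|m|$ is large.
Comparing the minimal polynomials of $y'_n$ and $r_ny'_m$, and then conjugating, we obtain
\begin{gather}\label{eq:scale}
U(n)=r_n^{\deg U}U(m)
\quad\text{for $U \in \mathcal{U}$ and $n \in \mathcal{C}(m)$}.
\end{gather}

Assume first that $U^{\deg U'}/U'^{\deg U}$ is non-constant for some $U,U' \in \mathcal{U}$.
This function on $\mathbb{P}^1$ takes a single value on $\mathcal{C}(m)$, so $\#\mathcal{C}(m) \leq J$ with a constant $J$.
Put $H_i=N^{40^i\eta}$.
For some $1 \leq i \leq J+1$, the interval $(H_{i-1}^2,H_i^2]$ contains no $a_n$.
We take $H=H_i$.
Then $a_n \leq H^2$ implies $|r_n| \leq H^{1/20}$, and the sum in \eqref{eq:sparse} is at most $H^{3/40}\mu(m) \ll H^{1/10}c(m)$.

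Assume next that all these quotients are constant, and fix $U=U_i^* \neq0$.
Each conjugate of $U$ is a constant multiple of $U$.
Hence $U$ is a constant times a product of nonzero integral powers of non-proportional irreducible forms $h_j \in \Z[u_1,u_2]$.
Put $h=\prod_jh_j$.
Outside finitely many directions $u$, the roots of $\Phi^*(u,Z)$ have the form $\tau^*(u)+\xi U(u)^{1/i}$ with $\xi$ in a fixed finite set.
By Lemma \ref{lem:spec} (b) and continuity, we have $|U(u)| \asymp |u|^i$ for all real $u \neq0$.
Therefore $h$ has no real zeros in $\mathbb{P}^1$, and $|r_n| \asymp |n|/|m|$.

If $\deg h=2$, then $U_j^*$ vanishes for odd $j$ and is a constant multiple of $h^{j/2}$ for even $j$.
The polynomial \eqref{eq:U} for $\Phi^*$ is then a product of factors $Z$ and $Z^2-\xi h$ with constants $\xi$.
By irreducibility, $\Phi^*$ would be special.
Thus $\deg h \geq4$.

Let $n \in \mathcal{C}(m)$ with $a_n \leq N^{2\eta}$.
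The greatest common divisor of two different values $h_j(n)$ is bounded.
Comparing valuations in $b_n^iU(n)=a_n^iU(m)$, we find that $h(n)$ divides $C_1h(m)^{C_1}(a_nb_n)^d$ for a fixed positive integer $C_1$.
By \eqref{eq:sizes}, this yields
\begin{gather*}
\gcd\big(h(n),h(m)^{C_1}\big) \gg N^{4-4\eta-5d\eta}.
\end{gather*}
Lemma \ref{lem:gcd} shows that there are at most $N^{o(1)}$ such $n$, as required.

\subsection{The special case}
Suppose that \eqref{eq:special} holds.
By Lemma \ref{lem:spec} (b), the form $\Phi_0^*$ has no real zeros in $\mathbb{P}^1$.
Hence $\tau^*$ has no real poles, and $y_n=\tau^*(n)+s(\gamma)\sqrt{f(n)}$ for all $n$.
By Lemma \ref{lem:proj} and \eqref{eq:good1}, the set $\mathcal{C}(m)$ consists of all $n$ for which $r_n=\sqrt{f(n)/f(m)}$ is rational.
In particular, \eqref{eq:sizes} applies.
Putting $v=(k/r_n)n$, we obtain
\begin{gather}\label{eq:level}
|A(m,k)|=\frac12\bigg|\sum_{f(v)=k^2f(m)}c(v)\,e\big(\chi(\tau(v))+v \cdot \alpha\big)\bigg|,
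\end{gather}
where the sum has $(kN)^{o(1)}$ terms.
Since $\tau(v) \in \Gamma \cap s^{-1}(K)$, the last assertion of Proposition \ref{prop:coef} follows.
For the first assertion, we distinguish two cases.

\subsubsection*{The case where $\tau$ is a polynomial}
Here $\tau$ is linear and $B$ is an ellipse, so $c(v)$ is a constant multiple of $f(v)^{-3/4}$.
Fix $\chi$, and choose $\alpha' \in \R^2$ with $\chi(\tau(v))+v \cdot \alpha \equiv v \cdot \alpha' \pmod1$.
We need a lower bound for
\begin{gather*}
\Theta(\nu)=\sum_{f(v)=\nu}e(v \cdot \alpha')
\end{gather*}
which is uniform in $\alpha'$.
For the circle, the mean square of these sums was studied by Bleher--Dyson \cite{BD1994}.

Put $V=N/(\log N)^2$, $W(u)=\exp(-\pi f(u)/V^2)$, and
\begin{gather*}
\theta(x)=\sum_{\nu \geq0}\Theta(\nu)\exp(-\pi\nu/V^2)\,e(\nu x).
\end{gather*}
Let $p \in (V,2V]$ be a prime and $p \nmid a$.
Poisson summation and the evaluation of Gauss sums give
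\begin{gather*}
\theta\Big(\frac{a}{p}\Big)=\pm\frac1p\sum_{z \in \Z^2}\omega_z\,e\Big(-\frac{\bar{a}\tilde{f}(z)}{p}\Big),
\qquad
\omega_z=\widehat{W}\Big(\frac{z}{p}-\alpha'\Big),
\end{gather*}
where $a\bar{a} \equiv1 \pmod p$ and $\tilde{f}$ is a quadratic form modulo $p$ independent of $a$.
We have $\omega_z>0$, $\sum_z\omega_z \ll V^2$, and $\max_z\omega_z \gg V^2$.
By orthogonality,
\begin{gather*}
\sum_{a=1}^{p-1}\Big|\theta\Big(\frac{a}{p}\Big)\Big|^2
\geq \frac{1}{p^2}\bigg(p\sum_z\omega_z^2-\Big(\sum_z\omega_z\Big)^2\bigg) \gg V^3.
\end{gather*}
The terms of $\theta$ with $\nu>(V\log V)^2$ are negligible.
Summing over $p$ and applying the large sieve inequality, we obtain
\begin{gather*}
\sum_{1 \leq \nu \leq (V\log V)^2}|\Theta(\nu)|^2 \gg \frac{V^2}{(\log V)^3}.
\end{gather*}
Since $|\Theta(\nu)| \leq N^{o(1)}$, there are $N^{2-o(1)}$ values $\nu$ in this range with $|\Theta(\nu)| \geq (\log V)^{-3}$.

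Each such $\nu$ equals $f(km)$ with $k \geq1$, $m \in \mathcal{P}$, and $k|m| \leq N$.
By Proposition \ref{prop:good}, the number of these pairs $(k,m)$ with $m \notin \mathcal{G}$ is
\begin{gather*}
\ll \sum_{k \geq1}\min\{N^{2-\eta/5},N^2/k^2\} \ll N^{2-\eta/10}.
\end{gather*}
If $m \in \mathcal{G}$, then $k \ll N^\eta$.
Hence \eqref{eq:level} gives $\#\mathcal{G}_\chi \geq N^{2-2\eta}$ for every $\chi$.

\subsubsection*{The case where $\tau$ is not a polynomial}
Now $\tau^*$ has poles in $\mathbb{P}^1(K)$.
Choose a pole $\beta$ which is not a zero of $f$ if there is one, and a pole of maximal order otherwise.
Let $h$ be the product of $f$ and of the other primitive irreducible forms in $\Z[u_1,u_2]$, taken up to sign, which vanish at a pole.

For each prime $p \in (N^2/4,N^2/2]$ which splits completely in $K$, fix a prime $\mathfrak{p} \mid p$ with local ring $\mathcal{O}_\mathfrak{p} \subset K$.
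The integer vectors proportional to $\beta$ modulo $\mathfrak{p}$ form a lattice of index $p$.
A shortest nonzero vector $m$ of this lattice satisfies $|m| \leq N<p$, and so it is primitive.
Moreover, $\tau^*(m) \notin \mathcal{O}_\mathfrak{p}$.
Each $m$ arises from $O(1)$ primes since $p \mid h(m) \neq0$.
By Proposition \ref{prop:good}, we obtain a set $\mathcal{M}_0 \subset \mathcal{G}$ of $\gg N^2/\log N$ vectors $m$, equipped with primes $\mathfrak{p}=\mathfrak{p}(m)$ above distinct $p$.
For $m \in \mathcal{M}_0$, we put $H=N^\eta$ and
\begin{gather*}
\mathcal{D}=\{n \in \mathcal{C}(m) \mid \tau^*(n)/r_n-\tau^*(m) \in \mathcal{O}_\mathfrak{p}\}.
\end{gather*}

We count the vectors $n \in \mathcal{D}$ with $a_n \leq H^2$.
Note that $p \nmid a_nb_n$ by \eqref{eq:sizes}.
If $\beta$ is not a zero of $f$, then $p \nmid f(m)$.
We have $p \mid h(n)$ since $\tau^*(n) \notin \mathcal{O}_\mathfrak{p}$, and $f(n)$ divides $a_n^2f(m)$.
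Hence $\gcd(h(n),h(m)) \gg N^{4-6\eta}$, and there are at most $N^{o(1)}$ such $n$ by Lemma \ref{lem:gcd}.

If $\beta$ is a zero of $f$ and a pole of order $j$, then $\tau^*=W/f^j$, where $W$ now denotes a form over $K$ of degree $2j+1$, and $W(m)$ is a unit at $\mathfrak{p}$.
The rational vector $v=n/r_n$ satisfies
\begin{gather*}
f(v)=f(m) \equiv0 \pmod p
\quad\text{and}\quad
W(v) \equiv W(m) \pmod{\mathfrak{p}}.
\end{gather*}
The first condition puts $v$ on one of two lines modulo $p$, and the second leaves at most $2j+1$ points on each line.
If two such vectors $v,v'$ are congruent, then $a_na_{n'}(v-v')$ is an integer vector of length $O(H^4N)$ divisible by $p$, so $v=v'$.
Thus there are $O(1)$ such $n$.

In both cases, Lemma \ref{lem:kernel} provides for every $\chi$ an integer $k$ with
\begin{gather}\label{eq:sub}
|A_\mathcal{D}(m,k)| \gg H^{-9/4}c(m).
\end{gather}
Here $k \leq H^2$, since $|A_\mathcal{D}(m,k)| \leq k^{-3/2}c(m)(kN)^{o(1)}$.

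For given $m$, the sums \eqref{eq:level} with $k \leq H^2$ involve $O(N^{3\eta})$ vectors $v$, and each $\tau^*(v)$ fails to be integral at only $O(1)$ of the primes $\mathfrak{p}(m')$.
Join $m$ to these $m' \neq m$.
The resulting graph on $\mathcal{M}_0$ has average degree $O(N^{3\eta})$, so it has an independent set $\mathcal{M}_1$ with $\#\mathcal{M}_1 \geq N^{2-4\eta}$.
Take independent random characters $X_m$ of $K/\mathcal{O}_{\mathfrak{p}(m)}$ for $m \in \mathcal{M}_1$, and replace a fixed $\chi$ by
\begin{gather*}
\chi'=\chi+\sum_{m \in \mathcal{M}_1}X_m \circ \pi_K \circ s.
\end{gather*}

For $m \in \mathcal{M}_1$ and $k \leq H^2$, the value of $A(m,k)$ at $\chi'$ depends only on $X_m$.
Its Fourier coefficient at $k\tau^*(m) \bmod \mathcal{O}_{\mathfrak{p}(m)}$ is the value of $A_\mathcal{D}(m,k)$ at $\chi$.
For the $k$ in \eqref{eq:sub}, the mean of $|A(m,k)|$ is therefore $\gg H^{-9/4}c(m)$, while $|A(m,k)| \leq \mu(m) \ll Hc(m)$ always.
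So $|A(m,k)| \gg H^{-9/4}c(m)$ holds with probability at least $N^{-4\eta}$.
These events are independent.
By Chernoff's bound, $\#\mathcal{G}_{\chi'} \geq N^{2-9\eta}$ except with probability at most $\exp(-N^{2-9\eta})$.
If $\chi$ is a random character, so is $\chi'$.
This completes the proof of Proposition \ref{prop:coef}.
\qed

\section{Proof of Theorems \ref{thm:1.1} and \ref{thm:1.2}}\label{sec:5}

\subsection{An upper bound for the Laplace transform}

\begin{proposition}\label{prop:upper}
For real $t$ with $|t| \geq3$, we have $\log\E[e^{tF_M(\X)}] \ll |t|^{4/3+\epsilon}$ uniformly in $M$.
\end{proposition}

\begin{proof}
For a real random variable $\mathcal{X}$, let $\|\mathcal{X}\|$ be the least $\sigma \geq0$ such that $\E[e^{x\mathcal{X}}] \leq e^{\sigma^2x^2/2}$ for all $x \in \R$.
This is subadditive by H\"older's inequality.
If a set of regular vectors is pairwise unlinked, then its frequencies $Y(n)$ are linearly independent over $\Q$, as we see by applying the maps $\Pi_n \circ s$.
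The corresponding phases $\varphi_n$ are independent and uniform.
Hence Hoeffding's lemma gives $\|\sum c(n)g(\varphi_n)\|^2 \leq 9\sum c(n)^2$ for a sum over such a set.

The vectors with $|n| \leq |t|^{2/3}$ contribute $O(|t|^{1/3})$ to $F_M(\X)$, and those with $Q(n)=1$ contribute $O(1)$ by \eqref{eq:C1}.
We divide the others into dyadic ranges $N<|n| \leq 2N$ with $N \geq |t|^{2/3}$.
Each range is divided further into $O(\log N)$ sets $\mathcal{A}$, on which either $Q \leq Q(n)<2Q$ with $2 \leq Q \leq N^2$, or $Q(n) \geq Q=N^2$.

We have $\#\mathcal{A} \ll N^{1+\epsilon}\sqrt{Q}$ by \eqref{eq:C1} or trivially.
By \eqref{eq:C2} and greedy colouring, $\mathcal{A}$ is a disjoint union of $J \ll N^{1+\epsilon}/\sqrt{Q}$ pairwise unlinked sets.
The Cauchy--Schwarz inequality yields
\begin{gather*}
\Big\|\sum_{n \in \mathcal{A}}c(n)g(\varphi_n)\Big\|
\ll \left(JN^{-3}\#\mathcal{A}\right)^{1/2} \ll N^{-1/2+\epsilon}.
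\end{gather*}
The sum of these bounds over all $\mathcal{A}$ and $N$ is $O(|t|^{-1/3+\epsilon})$.
Since $\epsilon$ is arbitrary, the result follows.
\end{proof}

\subsection{A conditional expectation}

\begin{proposition}\label{prop:main}
Let $0<\epsilon<1/100$.
If $t$ is real, $|t|$ is sufficiently large, and $M$ is sufficiently large in terms of $t$, then
\begin{gather*}
\left|\E[e^{itF_M(\X)}]\right| \leq \exp(-|t|^{4/3-9\epsilon})
\quad\text{and}\quad
\E[e^{tF_M(\X)}] \geq \exp(|t|^{4/3-9\epsilon}).
\end{gather*}
\end{proposition}

\begin{proof}
Define $N$ by $12|t|=N^{3/2-\epsilon}$, and let $\mathcal{G}_\chi$ be as in Proposition \ref{prop:coef}.
We select a subset $\mathcal{M} \subset \mathcal{G}_\chi$ by a rule which depends only on the set $\mathcal{G}_\chi$, and denote by $\mathcal{I}$ the set of all $n$ linked to at least two members of $\mathcal{M}$.
If $\#\mathcal{G}_\chi<N^{2-\epsilon}$, we take $\mathcal{M}=\emptyset$.
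Otherwise we require that
\begin{gather}\label{eq:select}
\#\mathcal{M} \geq \tfrac12N^{2-8\epsilon}
\quad\text{and}\quad
\sum_{n \in \mathcal{I},\ n \sim m}c(n) \leq N^{-3/2-4\epsilon}
\quad\text{for $m \in \mathcal{M}$}.
\end{gather}
To see that this is possible, pick each member of $\mathcal{G}_\chi$ independently with probability $N^{-7\epsilon}$.
Given that $m$ is picked, the sum in \eqref{eq:select} has mean $\ll \mu(m)N^{\epsilon-7\epsilon} \leq N^{-3/2-5\epsilon}$ by \eqref{eq:good2}.
Deleting the picked vectors which violate the inequality only decreases $\mathcal{I}$, and on average it leaves at least $\frac12N^{2-8\epsilon}$ vectors.

Since $c(m) \gg N^{-3/2}$, no member of $\mathcal{M}$ lies in $\mathcal{I}$.
Thus $\mathcal{M}$ is pairwise unlinked.
For given $n$, the fields $L_m \cap L_n$ with $m \in \mathcal{M}$ and $m \sim n$ are therefore distinct, and $n$ is linked to at most $J=O(1)$ members of $\mathcal{M}$.

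Let $X_m$ be independent random characters of $\Qb$, independent of $\X$, and put
\begin{gather*}
\psi=\sum_{m \in \mathcal{M}}X_m \circ \Pi_m \circ s.
\end{gather*}
This character vanishes on $\Gamma \cap s^{-1}(K)$.
By Proposition \ref{prop:coef}, the set of $\chi$ leading to a given $\mathcal{M}$ is invariant under translation by $\psi$.
Hence $\X+\psi$ has the same law as $\X$.

We fix $\X=\chi$ and write $\E'$ for the expectation over the $X_m$.
By Lemma \ref{lem:proj},
\begin{gather*}
F_M(\chi+\psi)=S_0+\sum_{m \in \mathcal{M}}S_m+\sum_{n \in \mathcal{I},\ |n| \leq M}V_n.
\end{gather*}
Here $S_0$ does not depend on any $X_m$, the term $V_n$ depends on at most $J$ of them and satisfies $|V_n| \leq 3c(n)$, and
\begin{gather*}
S_m=\sum_{n \sim m,\ n \notin \mathcal{I},\ |n| \leq M}c(n)\,g\big(\varphi_n+X_m(\Pi_my_n)\big).
\end{gather*}
By Lemma \ref{lem:proj} and \eqref{eq:good1}, the Fourier coefficient of $S_m$ at $ky'_m \neq0$ is $A(m,k)$ with the terms $n \in \mathcal{I}$ and $|n|>M$ removed.
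For large $M$, it follows from \eqref{eq:select} that $S_m$ has variance at least $\frac14N^{-3-2\epsilon}$.

We also have $|t(S_m-\E'[S_m])| \leq 6|t|\mu(m) \leq 1/2$.
With $\delta=N^{-4\epsilon}/2000$, Taylor's formula gives
\begin{gather*}
\left|\E'[e^{itS_m}]\right| \leq 1-\delta
\quad\text{and}\quad
\E'[e^{t(S_m-\E'[S_m])}] \geq 1+\delta.
\end{gather*}
On the other hand, \eqref{eq:select} yields
\begin{gather}\label{eq:inter}
|t|\sum_{n \in \mathcal{I}}c(n) \leq N^{-5\epsilon}\#\mathcal{M}.
\end{gather}

Write $e^{itV_n}=1+(e^{itV_n}-1)$ and expand the product over $n$.
In a term containing $j$ factors $e^{itV_n}-1$, all but at most $jJ$ of the variables $X_m$ occur only in $e^{itS_m}$, and we integrate over them first.
Since $1-\delta \geq1/2$, we obtain
\begin{gather*}
\left|\E'[e^{itF_M(\chi+\psi)}]\right|
\leq (1-\delta)^{\#\mathcal{M}}\prod_{n \in \mathcal{I}}\left(1+3 \cdot 2^J|t|c(n)\right)
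\leq \exp\Big(-\frac{\delta}{2}\#\mathcal{M}\Big)
\end{gather*}
by \eqref{eq:inter}.
Except with probability at most $\exp(-N^{2-\epsilon})$, we have $\delta\#\mathcal{M} \gg N^{2-12\epsilon} \geq |t|^{4/3-8\epsilon}$.
This proves the first inequality.

For the second one, we use $|V_n-\E'[V_n]| \leq 6c(n)$ and \eqref{eq:inter} to obtain
\begin{gather*}
\E'[e^{tF_M(\chi+\psi)}] \geq \exp\Big(t\,\E'[F_M(\chi+\psi)]+\frac{\delta}{2}\#\mathcal{M}\Big).
\end{gather*}
We average over $\chi$ and apply Jensen's inequality.
As $\E[F_M(\X)]=0$, this gives $\log\E[e^{tF_M(\X)}] \geq \frac{\delta}{2}\E[\#\mathcal{M}] \gg |t|^{4/3-8\epsilon}$.
\end{proof}

\subsection{Completion of the proof}
Proposition \ref{prop:upper}, applied with $2t$, shows that the variables $e^{tF_M(\X)}$ are uniformly integrable.
Hence we may let $M \to\infty$ in Propositions \ref{prop:upper} and \ref{prop:main}.
By Proposition \ref{prop:limit}, we obtain the bound for the characteristic function stated in Theorem \ref{thm:1.1}, together with
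\begin{gather}\label{eq:laplace}
\mathcal{L}(t):=\log\E[e^{tF(\X)}]=|t|^{4/3+o(1)}
\quad\text{as $|t| \to\infty$}.
\end{gather}

\begin{proof}[Proof of Theorem \ref{thm:1.2}]
Let $\epsilon>0$ be small and $x$ be large.
Taking $t=x^{3-\epsilon}$, we have $\mathcal{L}(t)=o(tx)$ by \eqref{eq:laplace}, and therefore
\begin{gather*}
\mathbf{P}(F(\X)>x) \leq e^{\mathcal{L}(t)-tx} \leq \exp(-x^{4-2\epsilon}).
\end{gather*}
Taking $t=x^{3+\epsilon}$ instead, we have $\frac12e^{\mathcal{L}(t)}>e^{tx}$.
The Paley--Zygmund inequality for $e^{tF(\X)}$ gives
\begin{gather*}
\mathbf{P}(F(\X)>x) \geq \tfrac14e^{2\mathcal{L}(t)-\mathcal{L}(2t)} \geq \exp(-x^{4+2\epsilon}).
\end{gather*}
The negative tail is treated in the same way with $-t$ in place of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
By the bound for the characteristic function, $P_{B,\alpha}$ has the density
\begin{gather*}
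p(z)=\frac{1}{2\pi}\int_{\R}\E[e^{itF(\X)}]\,e^{-itz}\,dt.
\end{gather*}
The integral converges for all $z \in \C$ and satisfies $|p(z)| \ll \exp(|z|^{4+\epsilon})$.
So $p$ is entire of order at most $4$.

Since $p'$ is bounded on $\R$, we have $p \geq p(x)/2$ on an interval of length $\gg p(x)$ to the right of $x$.
Hence $p(x)^2 \ll \mathbf{P}(F(\X)>x)$, and Theorem \ref{thm:1.2} yields $p(x) \leq \exp(-x^{4-o(1)})$.
A nonzero entire function of order $\varrho$ exceeds $\exp(-r^{\varrho+\epsilon})$ in modulus on some arbitrarily large circles $|z|=r$; see \cite[Section 8.7]{Titchmarsh1939}.
Therefore the order of $p$ is exactly $4$.
\end{proof}

\end{document}
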